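\documentclass[11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=30mm]{geometry}
\providecommand{\T}{\mathbb T}
\DeclareMathOperator{\vol}{vol}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Killing norms and inextendibility in Gowdy spacetimes]{Killing Norms and the Dense Inextendibility Criterion in Vacuum Gowdy Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of a theorem of Cacciatori
and Ursino: if a smooth vacuum $T^3$-Gowdy development has a
$C^2$-extension, then its asymptotic velocity equals one on an interval.
The original proof combines Ringstr\"om's curvature blow-up theorem, a
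structure theorem for the boundary of an extension, and a spacetime
volume comparison. We use none of the three. Gronwall's inequality for
the Killing fields and one Einstein constraint suffice. The same argument
shows, with no asymptotic analysis, that collapse of the orbit circle
along a single sequence of times implies $C^2$-inextendibility.
\end{abstract}

\maketitle
\pagestyle{plain}

\section*{Introduction}
Strong cosmic censorship predicts that the maximal globally hyperbolic
development (MGHD) of generic initial data admits no extension. For
vacuum $T^3$-Gowdy data and $C^2$-extensions this is a theorem of
Ringstr\"om \cite{RingstromAnnals}. He had previously obtained a residual
set of data whose curvature blows up at a dense set of points of the
singular circle \cite{RingstromDense}, and he asked in
\cite[Section~14.2]{RingstromReview} whether density is enough to rule out
an extension. Cacciatori and Ursino showed that it is
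\cite[Theorem~2.1]{CU}. Our first aim is a simpler proof of their theorem.
Our second is to deduce their metric--measure criterion for
inextendibility from the same argument.

\subsection*{Main result: from Killing norms to critical velocity}
Write $Z_{\rm crit}\subset S^1$ for the set where the asymptotic velocity
$v_\infty$ equals one. The result, Theorem~\ref{thm:main} below, is
\[
 \boxed{\quad\text{the MGHD has a $C^2$-extension}
 \quad\Longrightarrow\quad
 Z_{\rm crit}\text{ contains an open interval}.\quad}
\]
No symmetry or field equation is imposed on the extension.

The proof in \cite{CU} has three stages. A piece of the boundary of the
development is represented as a Lipschitz graph, by a theorem in
\cite{Sbierski}. A volume comparison on a collar of this graph shows that
the timelike curves reaching it end at an interval of angles. Finally,
Ringstr\"om's theorem that $v_\infty\ne1$ forces curvature blow-up
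\cite[Proposition~1.19]{RingstromVelocity} identifies the velocity on that
interval. This last input rests on the asymptotic analysis of the Gowdy
wave map. The same scheme is used for $S^3$ topology in \cite{CUsphere}.

We detect the velocity by a monotone quantity instead of a curvature
invariant. Let $t$ be areal time, $A$ its lapse, $v$ the instantaneous
velocity, and $\sigma$ the sum of the squared norms of the two Killing
fields. The Hamiltonian constraint gives
\[
 t\partial_t\log(A^2\sigma)\ge\tfrac12(v-1)^2 .
\]
Thus $v_\infty=1$ at every angle where $A^2\sigma$ stays away from zero.
In an extension the Killing fields are bounded, with two derivatives,
along short paths. From this we bound $A$ and $\sigma$ below near the end
of one timelike segment leaving the development. We then move a short
distance from that segment inside each areal slice, and show that the
angle changes by a definite amount. The slices are compact, so these
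paths cannot leave the development. For this reason nothing has to be
known about the shape of its boundary. The wave-map equations are never
used.

\subsection*{From orbit-length collapse to censorship}
A lower bound for $A$ on an interval is also a lower bound for the length
$L(t)$ of the orbit circle. Hence $\liminf_{t\to0}L(t)=0$ implies
$C^2$-inextendibility, and so does concentration of the slices to a point
(Corollary~\ref{cor:collapse}). In \cite[Theorem~3.3]{CU} inextendibility
is derived from $L\to0$ through the Gowdy--Ernst transformation and
estimates of \cite{RingstromAnnals}.

\subsection*{Earlier ideas and organization}
Bounding Killing fields up to the boundary of a $C^2$-extension is the
method of Dafermos and Rendall \cite{DR,DRVlasov}, and is also used in
\cite{CU}. The monotone quantity is classical: for a single Killing field
it is a metric coefficient in the parametrization of \cite{BCIM}. Related
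estimates appear, for other purposes, in \cite[Lemma~6.2]{CU} and in the
proof of \cite[Lemma~3.2]{CUsphere}. The latter proof also observes that
Killing fields with vanishing limiting Gram matrix have linearly
dependent limits, which is the starting point of our
Lemma~\ref{lem:sigma}.

For smooth extensions across a Cauchy horizon, Chru\'sciel and Lake
obtained an interval of velocity one using Gaussian null coordinates on a
Killing horizon; degenerate horizons were excluded by wave-map asymptotics
\cite[Theorem~1.6, Proposition~1.9 and the note added in proof]{CL}. The
link between velocity one and a positive limiting Killing norm is in
their Proposition~1.5. What we add is the direct proof that $\sigma$ has a
positive limit, and the pointwise inequalities of
Lemma~\ref{lem:pointwise}, which turn this into a bound on a whole strip.

Section~\ref{sec:areal} contains the computations in areal coordinates.
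Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:collapse}
deduces the collapse criterion.

\section{Areal coordinates and a monotone quantity}\label{sec:areal}
As in \cite{CU}, we consider the global areal class (see \cite{Moncrief}).
The development is $M=(0,\infty)\times\T^3$, with metric
\begin{equation}\label{eq:metric}
 g=A^2(-dt^2+d\theta^2)+t\bigl[e^P(dx+Q\,dy)^2+e^{-P}dy^2\bigr],
 \qquad A=t^{-1/4}e^{\lambda/4},
\end{equation}
where $P,Q,\lambda$ are smooth functions of
$(t,\theta)\in(0,\infty)\times S^1$. Put $\Sigma_t=\{t\}\times\T^3$ and
\[
 v=t\sqrt{P_t^2+e^{2P}Q_t^2},\qquad
 v_\infty(\theta)=\lim_{t\to0}v(t,\theta),\qquad
 Z_{\rm crit}=\{\theta:v_\infty(\theta)=1\}.
\]
The limit exists at every $\theta$ for every smooth solution
\cite{RingstromVelocity}. This fact is needed only for the theorem to be
stated in terms of $v_\infty$. Of the vacuum equations we use only the
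constraint
\begin{equation}\label{eq:constraint}
 t\lambda_t=v^2+t^2(P_\theta^2+e^{2P}Q_\theta^2)\ge v^2 .
\end{equation}
The letters $c,C$ denote positive constants that may change from line to
line.

\paragraph{Three identities.}
The Killing fields are $X=\partial_x$ and $Y=\partial_y$. The volume form
is $\vol_g=A^2t\,dt\wedge d\theta\wedge dx\wedge dy$, and
$\Box_gf=-(A^2t)^{-1}(tf')'$ for a function $f(t)$. Therefore
\begin{align}
 t^2&=g(X,X)g(Y,Y)-g(X,Y)^2=g(X\wedge Y,X\wedge Y),\label{eq:gram}\\
 \Box_g(t^2)&=-4A^{-2},\label{eq:box}\\
 \vol_g(X,Y,\cdot,\cdot)&=\tfrac12A^2\,d(t^2)\wedge d\theta.\label{eq:dual}
\end{align}

\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $\sigma=g(X,X)+g(Y,Y)$. Then
\begin{equation}\label{eq:monotone}
 t\partial_t\log(A^2\sigma)\ge\tfrac12(v-1)^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
 A^2\sigma\le C,\qquad A\le Ct^{-1/4}\qquad(0<t\le1).
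\end{equation}
\end{lemma}
\begin{proof}
We have $\sigma=tS$ with $S=e^P(1+Q^2)+e^{-P}$, and
\[
 S_t=\bigl[e^P(1+Q^2)-e^{-P}\bigr]P_t+[2Q]\,e^PQ_t .
\]
The squares of the two brackets add up to $S^2-4$. By Cauchy--Schwarz,
$t|S_t|\le vS$, so $t\partial_t\log\sigma\ge1-v$. By
\eqref{eq:constraint}, $t\partial_t\log A^2\ge\frac12(v^2-1)$. The sum of
these two inequalities is \eqref{eq:monotone}. Since $A^2\sigma$ and
$\lambda$ are nondecreasing in $t$, for $t\le1$ they are at most their
maxima on $\Sigma_1$. This gives \eqref{eq:upper}.
\end{proof}

\section{Dense noncritical velocity and $C^2$-inextendibility}\label{sec:main}

\begin{theorem}[Dense criterion]\label{thm:main}
Let $(M,g)$ be a smooth vacuum $T^3$-Gowdy MGHD in the global areal class.
If $(M,g)$ has a $C^2$-extension, then $Z_{\rm crit}$ contains a nonempty
open interval. Equivalently, $(M,g)$ is $C^2$-inextendible whenever
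$v_\infty\ne1$ on a dense subset of $S^1$.
\end{theorem}

A $C^2$-extension means a connected four-manifold $\widetilde M$, with a
Lorentzian metric $\widetilde g$ of class $C^2$, in which $(M,g)$ is
isometrically embedded as a proper open subset. Fix one for the rest of
this section.

\paragraph{A timelike segment leaving the development.}
Since $\widetilde M$ is connected, there is a point $o\in\partial M$, and
$o\notin M$. Take coordinates $(z^0,\dots,z^3)$ centered at $o$ with
$\partial_{z^0}$ timelike, and an open coordinate ball $B$ about $o$ whose
closure is compact in the chart. From now on, norms $|\cdot|$ and lengths
of paths in $B$ are \emph{Euclidean} in these coordinates. The metric
$\widetilde g$, its inverse, its Christoffel symbols and its curvature are
bounded on $B$.

Pick $m\in B\setminus\{o\}$ on the $z^0$-axis. The straight segment from
$m$ to any point close enough to $o$ is timelike. Such points occur both
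in $M$ and outside $M$, so one of these segments has exactly one endpoint
in $M$. Follow it from that endpoint to its first point $q\notin M$, and
parametrize this part by the distance $r$ from $q$. We obtain a straight
timelike segment
\[
 \gamma:[0,\ell]\to B,\qquad \gamma(0)=q\notin M,\qquad
 \gamma((0,\ell])\subset M .
\]
Let $U$ be the set of points that can be reached from $\gamma(\ell)$ by a
piecewise smooth path in $M\cap B$ of length at most $\ell+1$.

\paragraph{Killing transport.}
For a Killing field $K$, the tensor $\nabla^2K$ is a contraction of the
curvature with $K$. Along a unit-speed path in $M\cap B$, the components
of $(K,\nabla K)$ therefore solve a homogeneous linear differential system
whose coefficients are bounded independently of the path. As in \cite{DR},
Gronwall's inequality, started at $\gamma(\ell)$, gives
\begin{equation}\label{eq:killing}
 |K|+|\nabla K|+|\nabla^2K|\le C\quad\text{on }U,\qquad K=X,Y .
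\end{equation}
By \eqref{eq:gram} and the Leibniz rule, $t^2$ and $\sigma$ have bounded
first and second covariant derivatives on $U$.

Let $D\theta$ denote the Euclidean gradient of $\theta$ \emph{within the
areal slices}. It is a smooth, nowhere vanishing vector field on $M\cap B$,
tangent to each $\Sigma_t$.

\begin{lemma}[Two pointwise inequalities]\label{lem:pointwise}
On $U$ one has $A\ge c$ and $A^2|D\theta|\ge c$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:box}, because $\Box_g(t^2)$ is
bounded on $U$.

For the second, take Euclidean norms in \eqref{eq:dual}. Since
$\vol_g=\pm|\det\widetilde g|^{1/2}dz^0\wedge\dots\wedge dz^3$, the left
side has norm $|\det\widetilde g|^{1/2}|X\wedge Y|\ge c|X\wedge Y|$. On the
right, $|d(t^2)\wedge d\theta|=|d(t^2)|\,|D\theta|$, because $|D\theta|$ is
the length of the part of $d\theta$ Euclidean-orthogonal to $dt$.
Differentiating \eqref{eq:gram} and using \eqref{eq:killing} gives
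\[
 |d(t^2)|=2\bigl|g\bigl(X\wedge Y,\nabla(X\wedge Y)\bigr)\bigr|
 \le C|X\wedge Y| .
\]
Hence $c|X\wedge Y|\le CA^2|X\wedge Y|\,|D\theta|$, and $X\wedge Y\ne0$
on $M$.
\end{proof}

\begin{lemma}[A positive limiting Killing norm]\label{lem:sigma}
Along $\gamma$, as $r\to0$, one has $t\to0$, $\theta\to\psi$ for some
$\psi\in S^1$, and $\sigma\to\sigma_0$ for some $\sigma_0>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:killing}, the functions $t^2$, $\sigma$ and the components of
$X,Y$ are Lipschitz in $r\in(0,\ell]$, so they have finite limits at
$r=0$. If the limit of $t$ were positive, $\gamma((0,\ell])$ would lie in a
compact slab of $M$, and so would $q$. Thus $t\to0$. In particular the
segment does not leave through the expanding end.

On a timelike curve, \eqref{eq:metric} shows that $t$ is strictly monotone,
that $|d\theta|\le|dt|$, and that the element of proper time is at most
$A|dt|$. So $\theta$ has a limit $\psi$. Also
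$-\widetilde g(\dot\gamma,\dot\gamma)\ge c$ on $[0,\ell]$, so the proper
time of $\gamma|_{(0,r]}$ is at least $cr$. With \eqref{eq:upper} this
gives, for small $r$,
\begin{equation}\label{eq:lifetime}
 r\le C\int_0^{t}s^{-1/4}\,ds\le Ct^{3/4},\qquad t=t(\gamma(r)).
\end{equation}

Suppose that $\sigma\to0$, so that $\sigma\le Cr$. The Gram matrix of $X,Y$
is positive definite with trace $\sigma$, and therefore tends to zero. The
limits of $X$ and $Y$ at $q$ then span a totally null subspace, which in
Lorentzian signature has dimension at most one. Hence a constant rotation
$(X',Y')$ of the pair $(X,Y)$ has $Y'\to0$, and so $|Y'|\le Cr$. A rotation
preserves the trace and determinant of the Gram matrix. By \eqref{eq:gram}
and \eqref{eq:lifetime},
\[
 t^2\le g(X',X')\,g(Y',Y')\le C\sigma r^2\le Cr^3\le Ct^{9/4}.
\]
This is false for small $t$.
\end{proof}

\paragraph{From the segment to a strip.}
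\begin{prop}[Nondegenerate strip]\label{prop:strip}
There are an open interval $J\ni\psi$ and $t_1\in(0,1]$ such that $A\ge c$
and $\sigma\ge c$ on $(0,t_1]\times J$.
\end{prop}
\begin{proof}
Fix $0<\rho\le\min\{1,\ell\}$ such that $B$ contains the closed ball $B'$
of radius $2\rho$ about $q$. For $0<r\le\rho$, let $\eta_r$ be the integral
curve of $D\theta/|D\theta|$ with $\eta_r(0)=\gamma(r)$. It has unit speed
and lies in the slice $\Sigma_{t(\gamma(r))}$. For parameter values in
$[-\rho,\rho]$ it is confined to $\Sigma_{t(\gamma(r))}\cap B'$, a compact
subset of $M\cap B$. It is therefore defined on $[-\rho,\rho]$, and we
restrict it to this interval. Its image lies in $U$.

Integrate the bounds on $d\sigma$ and $d(t^2)$ along $\gamma|_{(0,r]}$ and
then along $\eta_r$. By Lemma~\ref{lem:sigma},
\[
 |\sigma-\sigma_0|\le C\rho,\qquad t^2\le C\rho\qquad\text{on }\eta_r,
\]
with $C$ independent of $r$ and $\rho$. Decrease $\rho$ once and for all so
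that $\sigma\ge\sigma_0/2$ and $t\le1$ on every $\eta_r$. Then
\eqref{eq:upper} gives $A\le C$ on these curves, and
Lemma~\ref{lem:pointwise} gives $A\ge c$ and $|D\theta|\ge c_1>0$,
uniformly in $r$.

The angle increases along $\eta_r$ at the rate $|D\theta|$. So $\eta_r$
attains every angle within $c_1\rho$ of $\theta(\gamma(r))$. For all small
$r$, these angles include the fixed interval
$J=\{\theta:d_{S^1}(\theta,\psi)<\delta\}$, where
$\delta=\min\{1,c_1\rho/2\}$. The corresponding times $t(\gamma(r))$ cover
some interval $(0,t_1]$. Since $A$ and $\sigma$ depend only on
$(t,\theta)$, their lower bounds on the curves $\eta_r$ hold on all of
$(0,t_1]\times J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:strip}, $A^2\sigma\ge c$ on $(0,t_1]\times J$.
Integrating \eqref{eq:monotone} at fixed $\theta\in J$ gives
\[
 \int_0^{t_1}\bigl(v(t,\theta)-1\bigr)^2\,\frac{dt}{t}
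 \le2\log\frac{(A^2\sigma)(t_1,\theta)}{c}<\infty .
\]
As $dt/t$ has infinite mass near zero, $v(t,\theta)$ cannot tend to any
value other than one. Hence $J\subset Z_{\rm crit}$.
\end{proof}

\section{Orbit-length collapse and point concentration}\label{sec:collapse}
Let $L(t)=\int_{S^1}A(t,\theta)\,d\theta$. Write $\mathsf X_t$ for the
slice $\Sigma_t$ with its induced distance and normalized volume, $*$ for
the one-point space, and $d_{\rm conc}$ for Gromov's observable distance
\cite{Shioya}. By its definition, if
$d_{\rm conc}(\mathsf X_t,*)<\varepsilon$, then each $1$-Lipschitz function
on $\mathsf X_t$ takes values in an interval of length $2\varepsilon$ with
probability at least $1-\varepsilon$.

\begin{cor}[Collapse along a sequence]\label{cor:collapse}
The development $(M,g)$ is $C^2$-inextendible if
$\liminf_{t\to0}L(t)=0$. This holds in particular if
$\liminf_{t\to0}d_{\rm conc}(\mathsf X_t,*)=0$.
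\end{cor}
\begin{proof}
If an extension exists, Proposition~\ref{prop:strip} gives $L(t)\ge c|J|$
for all $t\le t_1$. This proves the first assertion.

For the second we recall the argument of \cite[Lemma~3.1]{CU}. The distance
from $\theta$ to $0$ in the circle $(S^1,A^2d\theta^2)$ is a $1$-Lipschitz
function on $\mathsf X_t$. The volume element of the slice is
$tA\,d\theta\,dx\,dy$, so this function is uniformly distributed on
$[0,L/2]$. Thus $d_{\rm conc}(\mathsf X_t,*)<\varepsilon<1$ implies
$1-\varepsilon\le4\varepsilon/L(t)$, that is,
$L(t)\le4\varepsilon/(1-\varepsilon)$.
\end{proof}

\begin{remark}[Scope of the corollary]
Under the stronger hypothesis $L(t)\to0$, \cite[Theorem~3.3]{CU} also shows
that $v_\infty\ge1$ everywhere and that $Z_{\rm crit}$ has measure zero. We
neither use nor reprove these two statements.
\end{remark}

\end{document}
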